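\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title{Group gradings on Hamiltonian Lie superalgebras and instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B70, 17B66, 14J60}
\keywords{Hamiltonian Lie superalgebra, grading, classification, quadratic module}

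\begin{document}
\begin{abstract}
For every group $G$ and every $N\ge3$, we classify up to isomorphism the $G$-gradings on the simple complex Lie superalgebra $H(2|N)$ of polynomial Hamiltonian vector fields. An abelian group gives gradings that cannot be made linear exactly when it contains $\Z_4\times\Z_2$. These gradings come from equivariant instantons and are parametrized by pairs of matrices whose anticommutator has rank at most one. It follows that $H(2|N)$ has uncountably many inequivalent fine gradings, and that the $\Z_4\times\Z_2$-gradings on every $H(2n|N)$, $n\ge1$, $N\ge3$, occur in families with arbitrarily many parameters.
\end{abstract}
\maketitle

\section{Introduction}

Group gradings on finite-dimensional algebras are rigid. Over $\C$, such an algebra has finitely many fine gradings up to equivalence, and finitely many $G$-gradings up to isomorphism for each finite abelian group $G$. This is what allows their classification by finite tables, as in the monograph \cite{EK}. For simple Lie superalgebras, the classical series were treated in \cite{H}, the fine gradings on the exceptional ones in \cite{DEM}, and all gradings on $G(3)$, $F(4)$, $D(2,1;\alpha)$ and $A(1,1)$ by Argenti, Kochetov and Yasumura \cite{AKY}.

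This paper is concerned with infinite-dimensional simple Lie superalgebras of vector fields \cite{Kac,LS}. The known results on algebras of Cartan type suggest that their gradings should be even simpler than those of classical algebras. For the graded modular Lie algebras of Cartan type, gradings by groups without elements of order equal to the characteristic are \emph{standard}, that is, obtained by assigning degrees to the coordinates \cite{McG} (see also \cite{BK}). Two results point the same way for superspaces with two even coordinates: actions of reductive groups on the affine plane are linearizable \cite{Kam}, and vector bundles over a representation of an abelian reductive group are equivariantly trivial \cite{MMP}.

We show that neither standardness nor rigidity survives for the Hamiltonian series, and we determine exactly what replaces them for $H(2|N)$, $N\ge3$. A grading has discrete invariants, namely the degrees of the coordinates, and a continuous one, built from the solutions of
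\[
XY+YX=uv,
\]
where $X,Y$ are square matrices of any size, $u$ is a column and $v$ is a row. The classification is Theorem~\ref{thm:main}. It yields a criterion for the existence of non-standard gradings (Corollary~\ref{cor:criterion}), families of unbounded dimension on all $H(2n|N)$ with $N\ge3$ (Corollary~\ref{cor:families}), and uncountably many fine gradings (Corollary~\ref{cor:fine}). For $n>1$ we reduce the classification to commutative algebra but do not complete it, since it then involves gradings on polynomial rings in four or more variables.

The source of the new gradings is that the Pauli grading makes $M_2(\C)$ behave like the real quaternions. Our arguments therefore follow the theory of the quadratic Serre problem. Non-free projective ideals over polynomial rings with coefficients in a division ring were found in \cite{OS}, and the corresponding quadratic forms in \cite{Par,KO}. They were related to bundles on $\mathbb{P}^2$ in \cite{KPS}, while isotropic forms were shown to be extended in \cite{Oj}. Related phenomena are the equivariant bundles for non-abelian groups \cite{MP}, the Margaux algebras over Laurent polynomial rings \cite{GP}, and the Calogero--Moser description of ideals of generic quantum tori \cite{BRT}. The graded statements that we need are proved below. The main outside tools are the linearization theorem of \cite{Kam}, Seshadri's theorem that projective $\C[p,q]$-modules are free \cite{Ses}, and the ADHM description of bundles on $\mathbb{P}^2$ \cite{Don,Nak}.

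Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:reduction} reduces gradings on $H(2n|N)$ to graded quadratic modules. These are classified over the plane in Section~\ref{sec:iso} (isotropic case) and Section~\ref{sec:aniso} (anisotropic case). Section~\ref{sec:main} contains the classification of gradings and its consequences.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$. The support of a group grading on a simple Lie superalgebra generates an abelian subgroup, by the usual argument (cf.\ \cite[Chapter~1]{EK}). So $G$ denotes an abelian group, written multiplicatively with identity $e$. The group $\widehat G=\mathrm{Hom}(G,\C^\times)$ acts on every $G$-graded space, and a subspace is graded if and only if it is $\widehat G$-invariant. Isomorphism, equivalence and fineness of gradings are understood as in \cite{EK,AKY}. Automorphisms and gradings of superalgebras respect parity.

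\subsection{Quadratic modules}
Fix $s\in G$. A \emph{quadratic module} over a $G$-graded commutative algebra $B$ is a finitely generated projective graded $B$-module with a unimodular symmetric bilinear form of degree $s^{-1}$. Thus $\ip xy\in B_{ghs^{-1}}$ if $\deg x=g$ and $\deg y=h$. Isometries preserve degrees unless they are called \emph{ungraded}. The module is \emph{isotropic} if $\ip xx=0$ for some homogeneous $x\ne0$, and \emph{anisotropic} otherwise.

A \emph{graded field} is a nonzero graded commutative algebra $\kappa$ whose nonzero homogeneous elements are invertible. Let $p$ be a homogeneous variable. Homogeneous elements of $\kappa[p]$ have invertible leading coefficients, and dividing one by another gives a homogeneous quotient and remainder. Hence graded submodules of a finitely generated graded free $\kappa[p]$-module have homogeneous bases. A homogeneous vector is \emph{primitive} if it belongs to such a basis. We write $\kappa(p)$ for the localization of $\kappa[p]$ at its nonzero homogeneous elements, $\deg_p$ for the degree in $p$, and $V[p]$ for the extension of a module $V$ to polynomials in $p$.

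The following is a graded version of Harder's theorem (see \cite[Chapter~VII]{Lam}).

\begin{lemma}\label{l:harder}
Every quadratic module over $\kappa[p]$ is isometric to $V[p]$ for a quadratic module $V$ over $\kappa$.
\end{lemma}
\begin{proof}
By induction on the rank, it suffices to split off a nonzero summand of this form. If the module is isotropic, take a primitive isotropic $x$ and a homogeneous $y$ with $\ip xy=1$. Then $x$ and $y-\frac12\ip yy x$ span such a summand.

For the anisotropic case, consider more generally a graded free module of rank $r$ with a homogeneous anisotropic $\kappa(p)$-valued form. Choose a homogeneous $x\neq0$ for which $\mu=\deg_p\ip xx$ is minimal; it is primitive. We claim that $r\mu\le\deg_p\det$. By induction, the projection of the module to $x^\perp$ contains a homogeneous $y'\ne0$ with $(r-1)\deg_p\ip{y'}{y'}\le\deg_p\det-\mu$. It has a homogeneous preimage $y=y'+cx$ with $\deg_pc<0$. Since $\deg_p\ip yy\ge\mu$, we get $\deg_p\ip{y'}{y'}\ge\mu$, and the claim follows. For a unimodular form it gives $\mu=0$, so $x$ spans the required summand.
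\end{proof}

\subsection{The Lie superalgebras $H(2n|N)$}
Let $n\ge1$ and $N\ge3$. Let $\cO=\C[p_1,q_1,\dots,p_n,q_n]$, with symplectic form $\omega=\sum dp_i\wedge dq_i$. Let $E$ be the free $\cO$-module with orthonormal basis $\xi_1,\dots,\xi_N$. The exterior algebra $\cS=\Lambda_\cO E$ has the Poisson bracket
\begin{equation}\label{eq:bracket}
\{f,g\}=\sum_i\Big(\frac{\partial f}{\partial p_i}\frac{\partial g}{\partial q_i}-\frac{\partial f}{\partial q_i}\frac{\partial g}{\partial p_i}\Big)-(-1)^{|f|}\sum_j\frac{\partial f}{\partial\xi_j}\frac{\partial g}{\partial\xi_j}.
\end{equation}
The Lie superalgebra $\cL=H(2n|N)=\cS/\C$ is simple, and so is the Lie algebra $\cO/\C$ \cite{Kac}. The latter is generated by the polynomials of degree at most $3$. Together with the elements $p_1\xi_{j_1}\cdots\xi_{j_k}$ they generate $\cL$, so $\cL$ is finitely generated.

Let $J$ be the ideal of $\cS$ generated by $E$, and let $F^j$ be the image of $J^j$ in $\cL$. Then $[F^i,F^j]\subseteq F^{i+j-2}$ and $F^{N+1}=0$. Also $\gr^0\cL=\cO/\C$ and $\gr^j\cL=\Lambda^j_\cO E$ for $j\ge1$.

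A grading on $\cL$ is \emph{standard} if it is isomorphic to one obtained as follows. Make the $p_i$, the $q_i$ and a basis of $\sum\C\xi_j$ homogeneous, in such a way that \eqref{eq:bracket} has some degree $s^{-1}$, and put $\cL_g$ equal to the image of $\cS_{gs}$.

\section{Gradings on $H(2n|N)$}\label{sec:reduction}

\begin{definition}
A \emph{similitude} with multiplier $\nu\in\C^\times$ is a pair $(\alpha,\beta)$, where $\alpha$ is an automorphism of $\cO$ and $\beta$ is an $\alpha$-semilinear bijection of $E$, such that
\[
\{\alpha f,\alpha g\}=\nu\,\alpha\{f,g\},\qquad \ip{\beta x}{\beta y}=\nu\,\alpha\ip xy.
\]
A \emph{$G$-datum} consists of a $G$-grading on $\cO$ for which the Poisson bracket has some degree $s^{-1}$, and a $G$-grading on $E$ that makes it a quadratic module with the same $s$. Two data are \emph{isomorphic} if a similitude carries one to the other.
\end{definition}

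\begin{lemma}\label{l:aut}
Every automorphism $\varphi$ of $\cL$ preserves each $F^j$. There is a unique similitude $(\alpha,\beta)$ such that $\varphi$ acts as $\nu^{-1}\alpha$ on $\gr^0\cL$ and as $\nu^{-1}\beta$ on $\gr^1\cL$. It determines the action of $\varphi$ on $\gr\cL$.
\end{lemma}
\begin{proof}
The ideal $F^2_{\bar0}$ of the even part $\cL_{\bar0}$ has the simple infinite-dimensional quotient $\cO/\C$. It is an extension of $\mathfrak{so}_N\otimes\cO$ by the nilpotent ideal $F^4_{\bar0}$. For a finite-dimensional simple Lie algebra $\mathfrak s$, the ideals of $\mathfrak s\otimes\cO$ have the form $\mathfrak s\otimes I$. So all simple quotients of $F^2_{\bar0}$ are finite-dimensional, and $F^2_{\bar0}$ cannot map onto $\cL_{\bar0}/\varphi(F^2_{\bar0})$. Hence $\varphi$ preserves $F^2_{\bar0}$ and $F^1=F^2_{\bar0}\oplus\cL_{\bar1}$. Taking brackets with the elements $f\xi_i$, we see that
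\begin{equation}\label{eq:trans}
F^{j+1}=\{x\in F^j\mid[x,F^1]\subseteq F^j\}\qquad(j\ge1).
\end{equation}
Thus $\varphi$ preserves the filtration.

The Lie algebra $\gr^2\cL=\mathfrak{so}(E)$ acts naturally on $\gr^1\cL=E$. Since $N\ge3$, it generates the associative algebra $\End_\cO(E)$, whose center is $\cO$. Therefore $\varphi|_E$ is semilinear for a unique automorphism $\alpha$ of $\cO$. It normalizes $\mathfrak{so}(E)$, so $\ip{\varphi x}{\varphi y}=\nu^{-1}\alpha\ip xy$ for some $\nu\in\cO^\times=\C^\times$. Put $\beta=\nu\varphi|_E$.

The bracket $E\times E\to\cO/\C$ is given by the form, so $\varphi$ acts on $\cO/\C$ as $\nu^{-1}\alpha$. Consequently $\{\alpha f,\alpha g\}-\nu\alpha\{f,g\}$ is always constant. As it satisfies the Leibniz rule, it is zero. The last assertion follows from \eqref{eq:trans}.
\end{proof}

Let $\Gamma$ be a $G$-grading on $\cL$, and $\rho$ the corresponding action of $\widehat G$. By the lemma, the $F^j$ are graded. Hence so are $E$, the algebra $\End_\cO(E)$ generated by $\gr^2\cL$, and its center $\cO$. The class in $\gr^0\cL$ of a nonconstant element of $\cO_g$ is a common eigenvector of $\widehat G$, so it has some degree $gs^{-1}$. It follows that the multiplier of $\rho(\chi)$ is $\chi(s)$. Multiplying the degrees in $E$ by $s$, we obtain a $G$-datum, which we call \emph{the datum of $\Gamma$}.

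To go back, we use the construction of a supersymplectic form from a connection \cite{Rot}. If $\nabla\colon E\to\Omega^1_\cO\otimes_\cO E$ is a connection, then $x\mapsto dx-\nabla x$ is an $\cO$-linear map $E\to\Omega^1_\cS$. Put
\[
\Omega_\nabla=\omega+c\,d\Big(\sum_j\xi_j(d\xi_j-\nabla\xi_j)\Big).
\]
Here the constant $c\ne0$ is chosen so that the form $\Omega_0$ of the trivial connection has Poisson bracket \eqref{eq:bracket}. The sum depends only on $\nabla$ and on the tensor $\sum\xi_j\otimes\xi_j$ dual to the form of $E$.

\begin{lemma}\label{l:moser}
There is an automorphism of $\cS$ that acts trivially on every $J^j/J^{j+1}$ and takes $\Omega_\nabla$ to $\Omega_0$.
\end{lemma}
\begin{proof}
We use Moser's method. We have $\Omega_\nabla-\Omega_0=d\eta$ with $\eta\in\Lambda^2E\otimes_\cO\Omega^1_\cO$. The forms $\Omega_0+\tau\,d\eta$ agree with $\Omega_0$ modulo $J$, so they are nondegenerate over $\C[\tau]$. Define an even vector field $Z_\tau$ by $\iota_{Z_\tau}(\Omega_0+\tau\,d\eta)=-\eta$. Comparing coefficients gives $Z_\tau(\cO)\subseteq J^2$ and $Z_\tau(E)\subseteq J^3$. So the series defining the flow of $Z_\tau$ is finite. The flow at $\tau=1$, or its inverse, is the required automorphism.
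\end{proof}

\begin{theorem}\label{thm:reduction}
Passing to the datum gives a bijection between the isomorphism classes of $G$-gradings on $H(2n|N)$ and the isomorphism classes of $G$-data.
\end{theorem}
\begin{proof}
The map is well defined by Lemma~\ref{l:aut}.

Consider a datum. For homogeneous $x\in E$, let $\nabla x$ be the component of degree $\deg x$ of the trivial connection applied to $x$. Then $\nabla$ is a connection of degree $e$, and $\Omega_\nabla$ has degree $s$ for the induced grading on $\cS$. Its Poisson bracket has degree $s^{-1}$. After a shift by $s^{-1}$, Lemma~\ref{l:moser} transports this grading to a grading on $\cL$ with the given datum. This proves surjectivity.

A similitude extends to an automorphism of $\cS$ taking $\Omega_0$ to $\nu\Omega_\nabla$ for some $\nabla$. By Lemma~\ref{l:moser}, every similitude therefore comes from an automorphism of $\cL$. For injectivity we may thus assume that two gradings have the same datum. Their actions $\rho$ and $\rho'$ then agree on $\gr\cL$.

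For $r\ge1$, let $\mathfrak d^r$ be the space of even derivations of $\cL$ that map every $F^j$ into $F^{j+r}$. Then $\exp\mathfrak d^r$ is the group of automorphisms $\varphi$ with $(\varphi-1)F^j\subseteq F^{j+r}$ for all $j$. Suppose that $\rho'(\chi)\rho(\chi)^{-1}=\exp\delta(\chi)$ with $\delta(\chi)\in\mathfrak d^r$ for all $\chi$; this holds for $r=1$. Evaluating on a finite generating set of $\cL$ and using the independence of characters, we get a finite expansion $\delta(\chi)=\sum_g\chi(g)\delta_g$ with $\delta_g\in\mathfrak d^r$. Modulo $\mathfrak d^{r+1}$,
\[
\delta(\chi\chi')\equiv\delta(\chi)+\rho(\chi)\delta(\chi')\rho(\chi)^{-1}.
\]
The terms independent of $\chi'$ give $\delta(\chi)\equiv\delta_e-\rho(\chi)\delta_e\rho(\chi)^{-1}$. Replacing $\rho'$ by $\exp(-\delta_e)\rho'\exp(\delta_e)$ thus replaces $r$ by $r+1$. Since $\mathfrak d^{N+1}=0$, the two gradings are isomorphic.
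\end{proof}

\section{Isotropic quadratic modules over the plane}\label{sec:iso}

In this section and the next, $\cO=\C[p,q]$ with $\deg p=a$ and $\deg q=b$. We put $s=ab$ and $G_0=\langle a,b\rangle$, and $E$ is any quadratic module over $\cO$. Its \emph{fiber} is $\bar E=E/(p,q)E$, and $E$ is \emph{constant} if $E\cong\bar E\otimes\cO$.

For a coset $C\in G/G_0$, the sum $E_C$ of the components with degrees in $C$ is a submodule, which the form pairs with $E_{C^{-1}}$. So $E$ is an orthogonal sum of modules, each supported in a set $C\cup C^{-1}$.

\begin{theorem}\label{thm:iso}
If $E$ is supported in $C\cup C^{-1}$ and $\bar E$ is isotropic, then $E$ is constant.
\end{theorem}

The proof follows Seshadri's method \cite{Ses}, using Kneser neighbors. Put $R=\C[q]$. Up to scalars, every nonzero homogeneous element of $R$ is a product of \emph{graded primes}. These are $q$ and, if $b$ has finite order $l$, the polynomials $q^l-c$ with $c\in\C^\times$. For each graded prime $\pi$, the quotient $R/\pi R$ is a graded field.

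In a quadratic module, let $x$ and $w$ be homogeneous, with $\ip xx=\ip xw=0$ and $\deg x\deg w=s$. They define the \emph{Eichler isometry}
\[
\tau(x,w)y=y+\ip yx w-\ip yw x-\tfrac12\ip ww\ip yx x,
\]
which is the exponential of $y\mapsto\ip yxw-\ip ywx$. It is additive in $w$. Moreover $\tau(fx,w)=\tau(x,fw)$ for a homogeneous scalar $f$, and $\sigma\tau(x,w)\sigma^{-1}=\tau(\sigma x,\sigma w)$ for an isometry $\sigma$.

\begin{lemma}\label{l:move}
Let $W$ be a quadratic module over $\C$ supported in $C\cup C^{-1}$, let $\pi$ be a graded prime and put $\kappa=R/\pi R$. Assume that $\pi=q$ or that $W$ is isotropic. Then every primitive isotropic vector $v\in W\otimes\kappa[p]$ is mapped into $W\otimes\kappa$ by the reduction of some isometry of $W\otimes R[p]$.
\end{lemma}
\begin{proof}
Call the elements of $W\otimes\kappa$ constant vectors.

\emph{Step 1: Euclid's algorithm.} Suppose $d=\deg_pv>0$. The leading coefficient $x$ of $v$ is homogeneous and isotropic. Choose a homogeneous isotropic constant vector $y$ with $\ip xy=1$, and write $v=fx+gy+u$ with $u\perp x,y$. Then $f$ is monic of degree $d$, while $\deg_pg<d$ and $\deg_pu<d$. For $w\perp x,y$, the isometry $\tau(x,w)$ keeps $g$ and replaces $u$ by $u+gw$.

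If $g\ne0$, choose $w$ with $\deg_p(u+gw)<\deg_pg$. The relation $2fg+\ip uu=0$ shows that the new $f$ has degree less than $\deg_pg$. If $g=0$, then $u\ne0$ by primitivity, and $f$ is replaced by $f-\ip uw$. In this case we choose $w$ so as to cancel the leading term of $f$. In both cases $w$ is homogeneous of the required degree, and $\deg_pv$ decreases.

Hence $v$ is the image of a constant vector under a product of isometries $\tau(x,p^jw)$ with $x,w$ constant. The factors with $j=0$ can be moved to the right by conjugation and absorbed in the constant vector. Let $\mathfrak E$ be the group of reductions of isometries of $W\otimes R[p]$. It remains to prove that $\tau(x,p^jw)\in\mathfrak E$ for $j\ge1$. This is clear if $\pi=q$, so let $\pi\ne q$. Then $q$ is invertible in $\kappa$.

\emph{Step 2: lifting.} Write $W=M\perp W'$, where $W'\ne0$ has a homogeneous hyperbolic basis and $M$ is anisotropic. Every degree $g$ occurring in $M$ satisfies $g^2=s$. If $x_0$ is one of the basis vectors of $W'$, then all isometries $\tau(x_0,\cdot)$ lift, and so lie in $\mathfrak E$.

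Suppose $x\notin M\otimes\kappa$. After rescaling $x$, there is a hyperbolic pair $x_0,y_0$ in the basis of $W'$ with $\ip x{y_0}=1$. Then $x=\tau(y_0,u)x_0$, where $u$ is the component of $x$ orthogonal to $x_0,y_0$. So $\tau(x,p^jw)$ is conjugate under $\mathfrak E$ to an element of $\mathfrak E$.

Now suppose $x\in M\otimes\kappa$. Since $\tau(x,fx_0)=\tau(x_0,-fx)$ for basis vectors $x_0$ of $W'$, additivity allows us to assume $0\ne w\in M\otimes\kappa$. As $M\ne0$, we have $C=C^{-1}$. Compute degrees modulo $\langle b\rangle$, and let $k$ be the order of $a$ in $G_0/\langle b\rangle$. From
\[
(\deg x)^2\equiv(\deg w)^2\equiv s\equiv a^j\deg x\deg w
\]
we get $a^{2j}\equiv e$. Thus $k$ is finite and $j\ge k/2$.

For a hyperbolic pair $x_0,y_0$ in the basis of $W'$, the elements $\deg x_0/\deg x$ and $\deg y_0/\deg x$ of $G_0$ are mutually inverse modulo $\langle b\rangle$. Interchanging $x_0$ and $y_0$ if necessary, we find $0\le i\le k/2$ and $h\in\Z$ such that $x'=q^hp^ix$ has the same degree as $x_0$. Put $w'=q^{-h}p^{j-i}w$, so that $\tau(x,p^jw)=\tau(x',w')$. Since $x_0+x'=\tau(y_0,x')x_0$, we have $\tau(x_0+x',w')\in\mathfrak E$. The logarithms of $\tau(x_0,w')$ and $\tau(x',w')$ both commute with their commutator, which gives
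\[
\tau(x_0+x',w')=\tau(x_0,w')\,\tau(x',w')\,\tau\big(x_0,-\tfrac12\ip{w'}{w'}x'\big).
\]
Therefore $\tau(x',w')\in\mathfrak E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $K$ be the graded field $\C(q)$. By Lemma~\ref{l:harder}, we may identify $E\otimes_RK$ with $V[p]$, where $V=(E/pE)\otimes_RK$. Let $L\subseteq V$ be a unimodular graded $R$-lattice, initially $E/pE$. We shall change $L$, and move $E$ by isometries of $V[p]$, until $E=L[p]$. This suffices, because $L$ is extended from $\C$ by Lemma~\ref{l:harder}.

For a graded prime $\pi$, let the subscript $\pi$ denote localization at the homogeneous elements of $\cO$ not divisible by $\pi$. Every nonzero homogeneous element of $\cO_\pi$ is a unit times a power of $\pi$. Let $d_\pi$ be the length of the graded $\cO_\pi$-module $L[p]_\pi/(L[p]_\pi\cap E_\pi)$. Almost all $d_\pi$ vanish. By unimodularity, $d_\pi=0$ means $E_\pi=L[p]_\pi$. If all $d_\pi$ vanish, then $E=L[p]$, both modules being projective.

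Assume that $d_\pi>0$, and that $\pi=q$ or $L/qL$ is isotropic. We show how to decrease $d_\pi$ without changing the other lengths. Let $r\ge1$ be minimal with $\pi^rE_\pi\subseteq L[p]_\pi$. Choose a homogeneous $x\in E_\pi$ such that $v=\pi^rx$ is not in $\pi L[p]_\pi$. Then $\ip vv\in\pi^2\cO_\pi$. Rescaling $x$ by a unit, we may assume that $v$ reduces to a primitive isotropic vector of $(L/\pi L)[p]$. By Lemmas~\ref{l:harder} and~\ref{l:move}, after moving $E$ by an isometry of $L[p]$, this vector lies in $L/\pi L$.

Lift it to a homogeneous $v_0\in L$ with $\ip{v_0}{v_0}\in\pi^2R$, and put
\[
L_0=\{y\in L\mid\ip y{v_0}\in\pi R\},\qquad L'=L_0+R\pi^{-1}v_0.
\]
The lattice $L'$ is unimodular, and $L_0$ has colength one in both $L$ and $L'$. For $y\in L[p]_\pi\cap E_\pi$ we have $\ip y{v_0}\equiv\pi^r\ip yx\equiv0$ modulo $\pi$. So this intersection lies in $L_0[p]_\pi$. Next, write $v=v_0+\pi y$. The congruence $\ip vv\equiv0$ modulo $\pi^2$ gives $y\in L_0[p]_\pi$. Hence $\pi^{-1}v=\pi^{r-1}x$ lies in $L'[p]_\pi\cap E_\pi$, but not in $L[p]_\pi$. Thus replacing $L$ by $L'$ decreases $d_\pi$.

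Apply this first to $\pi=q$, until $d_q=0$. From then on, $E$ and $L[p]$ coincide after inverting a product of graded primes different from $q$. So $L/qL\cong\bar E$ is isotropic, and the procedure applies to all remaining primes.
\end{proof}

Taking $G$ trivial, we see that every quadratic module of rank at least $2$ over the plane has an ungraded orthonormal basis. This also holds in rank $1$, since $\cO$ is factorial and $\cO^\times=\C^\times$.

\section{Anisotropic quadratic modules over the plane}\label{sec:aniso}

Let $E$ be supported in $C\cup C^{-1}$, with anisotropic fiber. Then the components of $\bar E$ have dimension at most $1$, and their degrees satisfy $g^2=s$. So $C=C^{-1}$, and these degrees lie in one coset of
\[
T=\{g\in G_0\mid g^2=e\}.
\]
Since $G_0$ has two generators, $E$ has rank at most $|T|\le4$.

In ranks $1$ and $2$, the module $E$ is constant. Indeed, in rank $1$ the line spanned by a generator is $\widehat G$-invariant. In rank $2$ there are exactly two ungraded isotropic summands of rank one, and the $\C$-span of their generators is $\widehat G$-invariant.

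For the rest of the section, assume $T\cong\Z_2^2$. This forces $G_0$ to be finite. After a shift of degrees, a module of rank $3$ or $4$ is $G_0$-graded, its form has degree $e$, and its fiber has support $T\smallsetminus\{e\}$ or $T$, respectively.

\subsection{Reduction to quaternionic modules}
Let $D=M_2(\C)=\bigoplus_{t\in T}\C\sigma_t$ be the Pauli grading. The $\sigma_t$ are invertible, and they anticommute for distinct $t\ne e$. With the determinant form, the trace zero part $D^0$ and the whole of $D$ are the two fibers just described.

Put $A=D\otimes\cO$. Let $\fP$ be the set of isomorphism classes of $G_0$-graded right $A$-modules $P$ that are finitely generated projective over $\cO$ and satisfy $P/(p,q)P\cong D$. The group $T$ acts on $\fP$ by shifting degrees. The torus $(\C^\times)^2$ acts by rescaling $p$ and $q$.

\begin{proposition}\label{p:quat}
The isometry classes of quadratic modules with fiber $D^0$ correspond bijectively to $\fP/T$. Those with fiber $D$ correspond to the unordered pairs of elements of $\fP$, modulo simultaneous shifts by $T$. Both bijections commute with the torus.
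\end{proposition}
\begin{proof}
Let $Q=\widehat{G_0}$. For a matrix group $\mathbf H$, let $\mathbf H(\cO)_1$ be the group of elements of $\mathbf H(\cO)$ equal to $1$ at the origin. Put $U=\mathrm{GL}_2(\cO)_1=\mathrm{SL}_2(\cO)_1\subseteq A$.

By Seshadri's theorem and Morita equivalence, every $P$ as above is isomorphic to $A$ as an ungraded module. The action of $Q$ on $P$ differs from that on $A$ by a cocycle. The graded automorphisms of the right module $D$ are scalars, so $\fP=H^1(Q,U)$. The shift by $t$ becomes conjugation by $\sigma_t$.

In the same way, by the end of Section~\ref{sec:iso}, the quadratic modules with fiber $W$ are classified by $H^1(Q,\mathrm O(W)(\cO)_1)$ modulo the graded isometries of $W$. As the plane is simply connected, the maps $x\mapsto uxu^{-1}$ and $x\mapsto u_2xu_1^{-1}$ give $Q$-equivariant isomorphisms
\[
U\cong\mathrm O(D^0)(\cO)_1,\qquad U\times U\cong\mathrm O(D)(\cO)_1.
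\]
The graded isometries of $D^0$ are generated by $-1$ and the conjugations by the $\sigma_t$. For $D$ one must add quaternion conjugation, which interchanges the two copies of $U$. Since $-1$ acts trivially on cocycles, the result follows.
\end{proof}

Explicitly, these quadratic modules are the trace zero part of $\End_A(P)$ and $\mathrm{Hom}_A(P_1,P_2)$.

We will use the following observation. The lexicographically leading coefficient of a nonzero homogeneous element $y$ of $A$, $A/pA$ or $A/qA$ is invertible, so $\det y\ne0$. Let $P$ be a graded $A$-module that is torsion-free of rank $4$ over $\cO$, and let $x,x'\in P$ be nonzero and homogeneous. Then $xA$ has rank $4$, so $x'f=xy$ for some nonzero homogeneous $f\in\cO$ and $y\in A$. Consequently:
\begin{itemize}
\item[$(*)$] Given $w$, two integer-valued functions $\nu$ on the nonzero homogeneous elements of $P$ that satisfy $\nu(xy)=\nu(x)+w(y)$, for all nonzero homogeneous $x\in P$ and $y\in A$, differ by a constant.
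\end{itemize}

\subsection{Independence of $a$ and $b$}
The pairs $(i,j)$ with $a^ib^j\in T$ form a sublattice of finite index in $\Z^2$. Choose a basis of it with positive entries, and let $p_0,q_0\in\cO$ be the corresponding monomials. Their degrees generate $T$. Let $\fP_0$ be defined like $\fP$, for the $T$-graded ring $\cO_0=\C[p_0,q_0]$.

\begin{proposition}\label{p:transfer}
The map $P\mapsto P\otimes_{\cO_0}\cO$ is a bijection $\fP_0\to\fP$. It commutes with $T$, and the torus of $\cO$ acts through a surjection onto that of $\cO_0$.
\end{proposition}
\begin{proof}
The assertions about the actions are clear. Put $\cO'=\cO[p^{-1},q^{-1}]$. Let $P'$ be a graded $D\otimes\cO'$-module, projective of rank $4$ over $\cO'$. A \emph{lattice} in $P'$ is a graded $A$-submodule that is finitely generated projective over $\cO$ and generates $P'$. Lattices exist: take the double dual of any finitely generated graded submodule that generates $P'$.

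For a lattice $P$, put $\nu(x)=\max\{k\mid x\in p^kP[q^{-1}]\}$. Nonzero homogeneous elements of $A/pA$ have nonzero determinant, so $\nu$ satisfies the hypothesis of $(*)$, with $w$ the order of vanishing along $p=0$. The same holds for $q$, and $P=P[p^{-1}]\cap P[q^{-1}]$. Hence any two lattices differ by a Laurent monomial factor. All this applies equally to $\cO_0$.

The sum of the components of $\cO'$ with degrees in $T$ is $\cO_0'=\cO_0[p_0^{-1},q_0^{-1}]$, and every component of $\cO'$ contains a unit. So extension of scalars is an equivalence from $T$-graded $D\otimes\cO'_0$-modules to $G_0$-graded $D\otimes\cO'$-modules.

Let $\varphi\colon P_1\otimes\cO\to P_2\otimes\cO$ be an isomorphism. After inverting $pq$, it is induced by an isomorphism $\varphi_0$ over $\cO_0'$, and $\varphi_0(P_1)=p_0^kq_0^lP_2$ for some $k,l$. Since $\varphi$ is onto, $k=l=0$. This proves injectivity.

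Given $P\in\fP$, choose an $\cO_0$-lattice $P_0$ in the part of $P\otimes\cO'$ with degrees in $T$. Its fiber is a $T$-graded $D$-module of dimension $4$, so $P_0\in\fP_0$. We have $P=f(P_0\otimes\cO)$ for a Laurent monomial $f$. Both fibers have support $T$, so $\deg f\in T$ and $f\in\cO_0'$. Thus $P$ comes from $fP_0$.
\end{proof}

\subsection{Instantons}
\begin{definition}\label{def:C}
For $k\ge0$, let $\cC_k$ be the set of $\mathrm{GL}_k(\C)$-orbits of quadruples $(X,Y,u,v)$, with $X,Y\in M_k(\C)$, a column $u$ and a row $v$, such that
\[
XY+YX=uv,
\]
no proper subspace invariant under $X$ and $Y$ contains $u$, and no nonzero one lies in $\ker v$. Put $\cC=\bigsqcup_{k\ge0}\cC_k$, and denote the point of $\cC_0$ by $0$. The torus $S=(\C^\times)^2$ acts on $\cC$ by
\[
(\lambda,\mu)\cdot(X,Y,u,v)=(\lambda X,\mu Y,u,\lambda\mu v).
\]
Let $\Sigma=\{\pm1\}^2\subseteq S$.
\end{definition}

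We recall the ADHM correspondence (\cite{Don}, \cite[Theorem~2.1 and its proof]{Nak}). Let $\ell=\{z=0\}$ be the line at infinity in $\mathbb P^2$. Vector bundles $\cE$ on $\mathbb P^2$ that are trivial on $\ell$, with their isomorphisms, are equivalent to systems
\[
B_1,B_2\in\End V,\quad i\colon W\to V,\quad j\colon V\to W,\qquad[B_1,B_2]+ij=0,
\]
in which no proper subspace invariant under $B_1,B_2$ contains the image of $i$, and no nonzero one lies in $\ker j$. Here $W=H^0(\cE|_\ell)$, and $V=H^1(\cE(-1))$ is identified with $H^1(\cE(-2))$ through multiplication by $z$. Up to sign, $B_1$ and $B_2$ are the multiplications by $p$ and $q$, the map $i$ is the connecting homomorphism, and $j$ is the restriction to $H^1(\cE(-2)|_\ell)=W\cdot(pq)^{-1}$. The bundle is recovered as the cohomology of a monad built from these maps.

\begin{proposition}\label{p:adhm}
There is a bijection $\fP\to\cC$ that takes $A$ to $0$. Under it, $T$ acts as $\Sigma$, and the torus of $\cO$ acts through a surjection onto $S$. Every graded automorphism of a module in $\fP_0$ is a scalar.
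\end{proposition}
\begin{proof}
By Proposition~\ref{p:transfer}, we may assume $G_0=T$. Give $z$ the degree $e$. We first show that $P\in\fP$ extends uniquely, with its grading and its $D$-action, to a bundle on $\mathbb P^2$ that is trivial on $\ell$.

Up to a shift, $P$ is isomorphic to a graded right ideal $I$ of $A$. Filter $I$ by total degree in $p,q$. The Rees module defines an extension $\cE$ of $P$, and $\cE|_\ell$ is the sheaf associated with $\gr I\subseteq A$. This sheaf is locally free of rank $4$ on $\ell$, so $\cE$ is a vector bundle. The double dual of $\gr I$ is a $\Z\times T$-graded $A$-module, free over $\cO$, and it defines the same sheaf on $\ell$. Its fiber is a $\Z\times T$-graded $D$-module of dimension $4$, so it lies in a single $\Z$-degree. Hence a twist of $\cE$ is trivial on $\ell$.

For any such extension, the order of pole along $\ell$ satisfies the hypothesis of $(*)$, with $w$ the total degree. So two extensions differ by a twist, and triviality on $\ell$ determines the twist. In particular, graded isomorphisms of modules extend to $\mathbb P^2$. Conversely, every such bundle restricts to an element of $\fP$.

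By naturality, these bundles correspond to ADHM systems in which $V$ and $W$ are $T$-graded right $D$-modules, $\dim W=4$, and $B_1,B_2,i,j$ are $D$-linear of degrees $a,b,e,ab$. Write $W=D$ and $V=\C^k\otimes D$. With the $\sigma_t$ acting by left multiplication, we have
\[
B_1=X\otimes\sigma_a,\quad B_2=Y\otimes\sigma_b,\quad i=u\otimes1,\quad j=-v\otimes\sigma_a\sigma_b.
\]
Since $\sigma_a\sigma_b=-\sigma_b\sigma_a$, the ADHM equation becomes $XY+YX=uv$. The two conditions on subspaces become those of Definition~\ref{def:C}, because the smallest invariant subspace containing the image of $i$, and the largest one contained in $\ker j$, are graded $D$-submodules.

The identification $W=D$ is unique up to a scalar, which can be absorbed in $\mathrm{GL}_k(\C)$. This gives the bijection. An automorphism of the system is determined by its action on $W$, so it is a scalar. A shift by $t$ conjugates $\sigma_a$ and $\sigma_b$ by $\sigma_t$, which gives all four sign changes of $(X,Y)$. Rescaling $p,q$ rescales $B_1,B_2,j$ as in Definition~\ref{def:C}.
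\end{proof}

The sets $\cC_k$ are large. Take distinct $x_1,\dots,x_k\in\C$ with $x_i+x_j\ne0$ for all $i,j$, and take $v_1,\dots,v_k\in\C^\times$. Then
\begin{equation}\label{eq:family}
X=\mathrm{diag}(x_1,\dots,x_k),\quad Y=\Big(\frac{v_j}{x_i+x_j}\Big)_{i,j},\quad u=(1,\dots,1)^{\mathsf t},\quad v=(v_1,\dots,v_k)
\end{equation}
defines a point of $\cC_k$. This point determines the pairs $(x_i,v_i)$ up to order. If we normalize $x_1=v_1=1$, we obtain a family with $2k-2$ parameters that meets each $S$-orbit in finitely many points.

\section{Gradings on $H(2|N)$}\label{sec:main}

\begin{definition}\label{def:type}
A \emph{type} consists of a multiset $\{a,b\}$ in $G$ and a function $m\colon G\to\Z_{\ge0}$ with $\sum_gm(g)=N$ and $m(g)=m(abg^{-1})$ for all $g$. A coset $C$ of $\langle a,b\rangle$ is \emph{special} if
\begin{itemize}
\item its rank $r(C)=\sum_{g\in C}m(g)$ is $3$ or $4$, and
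\item every $g\in C$ with $m(g)\ne0$ satisfies $m(g)=1$ and $g^2=ab$.
\end{itemize}
Put $\cX_3=\cC/\Sigma$. Let $\cX_4$ be the set of unordered pairs of points of $\cC$, modulo the simultaneous action of $\Sigma$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be an abelian group and $N\ge3$. Every $G$-grading on $H(2|N)$ has a type, which depends only on its isomorphism class. The isomorphism classes of gradings of a given type are in bijection with
\[
\Big(\prod_{C\text{ special}}\cX_{r(C)}\Big)\Big/S,
\]
where $S$ acts diagonally and the empty product is a point. Each type contains exactly one class of standard gradings, namely the one whose parameters are all $0$. The contributions of the cosets are summarized in Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|l|c|c|}
\hline
Coset of $\langle a,b\rangle$ & Parameter & Equivalence\\ \hline
not special & none & \\ \hline
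special of rank $3$ & point of $\cC$ & $\Sigma$\\ \hline
special of rank $4$ & unordered pair in $\cC$ & $\Sigma$, simultaneously\\ \hline
\end{tabular}
\vspace{5pt}
\caption{Parameters of the $G$-gradings of a fixed type on $H(2|N)$, taken modulo one common action of $S$}\label{tab}
\end{table}

\begin{proof}
By Theorem~\ref{thm:reduction}, we have to classify $G$-data. The support of a grading on $\cO=\C[p,q]$ generates a finitely generated group, so the grading is an algebraic action of a quasitorus on the plane. This action is linearizable \cite{Kam}. We may therefore assume that $p$ and $q$ are homogeneous, of degrees $a$ and $b$, and then $s=ab$. The multiset $\{a,b\}$ is an invariant, as one sees from the linear part of a graded isomorphism. Fix its order.

Every automorphism of $\cO$ multiplies the Poisson bracket by a constant, and the multiplier of $\beta$ can be adjusted by a scalar. Every quadratic module of rank $N$ has an ungraded orthonormal basis. So it remains to classify the quadratic modules $E$ of rank $N$, up to isometry and graded automorphisms of $\cO$. Put $m(g)=\dim\bar E_g$. This function determines $\bar E$, and every function in Definition~\ref{def:type} occurs.

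Decompose $E$ according to the cosets of $G_0=\langle a,b\rangle$. The special cosets are exactly those with anisotropic fiber of rank $3$ or $4$. By Theorem~\ref{thm:iso} and the beginning of Section~\ref{sec:aniso}, all other summands are constant. By Propositions~\ref{p:quat} and~\ref{p:adhm}, the summand of a special coset $C$ is classified by $\cX_{r(C)}$.

If $G_0$ is cyclic, there are no special cosets. Then every $E$ is constant, and graded automorphisms of $\cO$ preserve its class. If $G_0$ is not cyclic, then $a\notin\langle b\rangle$, so every element of $\cO_a$ is divisible by $p$. A graded automorphism therefore multiplies $p$, and likewise $q$, by a scalar. It preserves $m$ and acts on the parameters through $S$, and every element of $S$ arises when there are special cosets. Finally, the standard gradings are those whose datum is isomorphic to one with constant $E$.
\end{proof}

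\begin{corollary}\label{cor:criterion}
For $N\ge3$, the superalgebra $H(2|N)$ has a non-standard $G$-grading if and only if $G$ has a subgroup isomorphic to $\Z_4\times\Z_2$.
\end{corollary}
\begin{proof}
Suppose that some type has a special coset. Then $G_0$ is finite, and $a,b$ map to a basis of $G_0$ modulo squares. So $ab$ is not a square in $G_0$, and its $2$-part is nontrivial. But $ab=g^2$ for some $g\in G$. Hence the Sylow $2$-subgroup of $\langle G_0,g\rangle$ is neither cyclic nor elementary abelian, and it contains $\Z_4\times\Z_2$.

Conversely, let $\langle t\rangle\times\langle a\rangle\cong\Z_4\times\Z_2$ and $b=t^2a$, so that $G_0=T$. Choose $r\in\{3,4\}$ with $r\equiv N\pmod2$. Put $m=1$ on $r$ elements of $tT$, put $m(e)=m(t^2)=(N-r)/2$, and put $m=0$ elsewhere. Then $tT$ is special, and $\cC\neq\{0\}$ by \eqref{eq:family}.
\end{proof}

\begin{corollary}\label{cor:families}
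Let $n\ge1$, $N\ge3$ and $k\ge1$. There is a family of $\Z_4\times\Z_2$-gradings on $H(2n|N)$, indexed by a nonempty Zariski open subset of $\C^{2k-2}$, in which every grading is equivalent to only finitely many others.
\end{corollary}
\begin{proof}
The group is finite, so each equivalence class contains finitely many isomorphism classes, and it suffices to prove the statement for isomorphism. For $n=1$, use the type constructed in the previous proof and the normalized family \eqref{eq:family}. If $r=4$, take $0$ as the second member of the pair.

For $n>1$, adjoin variables $p_i,q_i$ ($i\ge2$) of degree $t$ and extend scalars in $E$. This gives a datum with $s=t^2$. The new variables generate the same ideal as the components of $\cO$ with degrees outside $T$. So an isomorphism of two extended data preserves this ideal and induces, after rescaling $\beta$, an isomorphism of the original data. Now apply Theorem~\ref{thm:reduction}.
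\end{proof}

\begin{corollary}\label{cor:fine}
For every $N\ge3$, the superalgebra $H(2|N)$ has uncountably many pairwise inequivalent fine gradings by $\Z_4\times\Z_2^{N-2}$.
\end{corollary}
\begin{proof}
Let $G=\langle t\rangle\times\langle a\rangle\times\langle c_4\rangle\times\dots\times\langle c_N\rangle$, with $t$ of order $4$ and the other generators of order $2$, and let $b=t^2a$. Put $m=1$ on $t(T\smallsetminus\{e\})$ and on the elements $tc_j$, and $m=0$ elsewhere. For the special coset $tT$, take a point of $\cC$ with $\tr X\ne0$ and $\tr Y\ne0$. By \eqref{eq:family}, this gives uncountably many equivalence classes. We show that each of these gradings is fine.

Let $(\alpha,\beta)$ be an automorphism of the datum. Then $\alpha$ rescales $p,q$ and fixes our point of $\cC/\Sigma$. The condition on traces forces $\alpha\in\Sigma$. If $\alpha=1$, then $\beta$ is an isometry, and it acts by a sign on each of the $N-3$ summands of rank one. On the summand of rank $3$, its value at the origin is, up to sign, conjugation by some $\sigma_g$. By the proof of Proposition~\ref{p:quat}, the shift by $g$ fixes our point of $\cC$, so $g=e$. Up to sign, $\beta$ is then induced on this summand by a graded automorphism of $P$, which is a scalar by Proposition~\ref{p:adhm}. So $\beta=\pm1$ there too.

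Thus the datum has at most $4\cdot2^{N-2}=|G|$ automorphisms. Since $\widehat G$ acts faithfully on it, they all come from $\widehat G$. By Lemma~\ref{l:aut}, the characters of the group of any refinement act by scalars on each $\gr\cL_g$. The filtration is graded for the refinement, so each nonzero $\cL_g$ is a single component of it.
\end{proof}

\begin{thebibliography}{MMP}
\bibitem[AKY]{AKY} S. Argenti, M. Kochetov, F. Yasumura, \emph{Group gradings on exceptional simple Lie superalgebras}, arXiv preprint, 2024.
\bibitem[BK]{BK} Yu. Bahturin, M. Kochetov, \emph{Group gradings on restricted Cartan type Lie algebras}, arXiv:1001.0191.
\bibitem[BRT]{BRT} Yu. Berest, A. Ramadoss, X. Tang, \emph{The Picard group of a noncommutative algebraic torus}, arXiv:1010.3779.
\bibitem[Do]{Don} S. K. Donaldson, \emph{Instantons and geometric invariant theory}, Comm. Math. Phys. \textbf{93} (1984), 453--460.
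\bibitem[DEM]{DEM} C. Draper, A. Elduque, C. Mart\'in Gonz\'alez, \emph{Fine gradings on exceptional simple Lie superalgebras}, Internat. J. Math. \textbf{22} (2011).
\bibitem[EK]{EK} A. Elduque, M. Kochetov, \emph{Gradings on simple Lie algebras}, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.
\bibitem[GP]{GP} P. Gille, A. Pianzola, \emph{Galois cohomology and forms of algebras over Laurent polynomial rings}, Math. Ann. \textbf{338} (2007), 497--543.
\bibitem[H]{H} C. D. N. Hornhardt, \emph{Group gradings on classical Lie superalgebras}, Ph.D. thesis, Memorial University of Newfoundland.
\bibitem[Kac]{Kac} V. G. Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.
\bibitem[Kam]{Kam} T. Kambayashi, \emph{Automorphism group of a polynomial ring and algebraic group action on an affine space}, J. Algebra \textbf{60} (1979), 439--451.
\bibitem[KO]{KO} M.-A. Knus, M. Ojanguren, \emph{Modules and quadratic forms over polynomial algebras}, Proc. Amer. Math. Soc. \textbf{66} (1977), 223--226.
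\bibitem[KPS]{KPS} M.-A. Knus, R. Parimala, R. Sridharan, \emph{Non-free projective modules over $\mathbb H[X,Y]$ and stable bundles over $\mathbb P_2(\C)$}, Invent. Math. \textbf{65} (1981), 13--27.
\bibitem[Lam]{Lam} T. Y. Lam, \emph{Serre's problem on projective modules}, Springer, 2006.
\bibitem[LS]{LS} D. Leites, I. Shchepochkina, \emph{The classification of simple complex Lie superalgebras of polynomial vector fields and their deformations}, arXiv:2406.16760.
\bibitem[MMP]{MMP} M. Masuda, L. Moser-Jauslin, T. Petrie, \emph{The equivariant Serre problem for abelian groups}, Topology \textbf{35} (1996), 329--334.
\bibitem[MP]{MP} M. Masuda, T. Petrie, \emph{Stably trivial equivariant algebraic vector bundles}, J. Amer. Math. Soc. \textbf{8} (1995), 687--714.
\bibitem[McG]{McG} J. McGraw, \emph{Gradings by groups on graded Cartan type Lie algebras}, arXiv:1002.4893.
\bibitem[Na]{Nak} H. Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Univ. Lecture Ser. 18, Amer. Math. Soc., 1999.
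\bibitem[Oj]{Oj} M. Ojanguren, \emph{Formes quadratiques sur les alg\`ebres de polyn\^omes}, C. R. Acad. Sci. Paris S\'er. A \textbf{287} (1978), 695--698.
\bibitem[OS]{OS} M. Ojanguren, R. Sridharan, \emph{Cancellation of Azumaya algebras}, J. Algebra \textbf{18} (1971), 501--505.
\bibitem[Pa]{Par} S. Parimala, \emph{Failure of a quadratic analogue of Serre's conjecture}, Bull. Amer. Math. Soc. \textbf{82} (1976), 962--964.
\bibitem[Ro]{Rot} M. Rothstein, \emph{The structure of supersymplectic supermanifolds}, Lecture Notes in Phys. 375, Springer, 1991, 331--343.
\bibitem[Se]{Ses} C. S. Seshadri, \emph{Triviality of vector bundles over the affine space $K^2$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 456--458.
\end{thebibliography}
\end{document}
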